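\documentclass{amsart}

\usepackage{amssymb,amsmath}

\def\eps{\varepsilon}
\def\ffi{\varphi}
\def\HH{{\mathcal{H}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\dd{\,\mathrm{d}}

\newenvironment{remark}{\vskip3pt\noindent\textbf{Remark.}\ }{\vskip3pt}
\newenvironment{fact}[1]{\vskip3pt\noindent\textbf{Theorem (#1).}\ \slshape}{\vskip3pt}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}


\begin{document}

\title[Sampling in Besov spaces by averaging translates]{Sampling inequalities in Besov spaces by averaging translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided sampling inequality of Jaming and Malinnikova in the critical Besov space $B^{m/p}_{p,1}(\R^d)$. By Fubini's theorem, the inequality holds on average over small translates of the sampling set, and an elementary estimate shows that all these translates give nearly the same norm. The argument covers flat and curved sampling sets in every dimension and codimension.
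\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
Heisenberg's inequality
\[
\|xf\|_{L^2(\R)}\|f'\|_{L^2(\R)}\ge \tfrac12\|f\|_{L^2(\R)}^2
\]
says that a function with a small derivative cannot be concentrated near one point. Strichartz showed that such a function cannot avoid a well distributed sequence of points either.

\begin{fact}{Strichartz, \cite{Str}}
Suppose that the points $a_n$, $n\in\Z$, divide $\R$ into intervals of length at most $b$, and let $0<\eps\le1$. Every $f\in W^{1,2}(\R)$ with $b\sum_n|f(a_n)|^2\le(1-\eps)^2\|f\|_2^2$ satisfies $\|f'\|_2\ge c\eps b^{-1}\|f\|_2$.
\end{fact}

Jaming and Malinnikova found the $L^p$ version of this principle in $\R^d$, at the critical smoothness for the existence of traces. The purpose of this note is to give a simple proof of their theorem \cite[Theorem 1.1]{JM}, which we state with explicit constants.

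\begin{theorem}\label{th:main}
Let $1\le m\le d$ be integers, $1\le p<\infty$, $D\ge1$ and $0<\eps<1$. There is $\delta=\delta(d,m,p,D,\eps)>0$ with the following property. Let $E\subset\R^m$ and $b>0$ be such that every point of $\R^m$ lies in at least one and at most $D$ of the cubes $e+[-b,b]^m$, $e\in E$, and put $G=\R^{d-m}\times E$. If
\[
f\in B^{m/p}_{p,1}(\R^d),\qquad \|f\|_{\dot B^{m/p}_{p,1}}\le N\|f\|_p,\qquad Nb^{m/p}<\delta,
\]
then
\[
(1-\eps)\|f\|_p\le(2b)^{m/p}\left(\int_G|f|^p\dd\HH^{d-m}\right)^{1/p}\le(D^{1/p}+\eps)\|f\|_p.
\]
\end{theorem}

The proof in \cite{JM} attaches a cell to each $a\in G$ and expands $f(x)-f(a)$, for $x$ in that cell, in smooth compactly supported wavelets. At each scale one counts the wavelets that meet a point and measures the set of cells that meet a wavelet. The scales are then split into three ranges, with a free parameter chosen so that one term can be absorbed. Jaming and Negreira \cite{JN} carried the same scheme over to point samples in spaces of homogeneous type, with constants $1\pm\eps$.

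We compare $G$ with its own translates instead. For any $f\in L^p$, the mean of $(2b)^m\int_{G+h}|f|^p\dd\HH^{d-m}$ over $h\in[-b,b]^d$ lies between $\|f\|_p^p$ and $D\|f\|_p^p$. So it is enough to show that the norm of $f$ on $G+h$ hardly depends on $h$, and this only requires an \emph{upper} bound for the trace of $f(\cdot+h)-f$. No wavelets, cells or overlap counts are needed. Starting from the Littlewood--Paley definition of the norm, we use Fubini's theorem and the inequalities of Jensen, Young and Minkowski. No trace or sampling theorem is assumed.

The ingredients are classical. In Lemma \ref{le:band} we write a bandlimited function as a moving average, a device that we take from the large sieve of Donoho and Logan \cite{DL}; see \cite{HL} for several variables. Summing such estimates over dyadic blocks is a standard way to bound traces. Johnsen \cite{Jo} does so for a hyperplane and also deduces that the trace depends continuously on its position. The stability of samples of bandlimited functions under small shifts is an old theme, see \cite{DS}. For $d=1$ and $p=2$, Gagnaire \cite{Ga}, following Gr\"ochenig \cite{Gr}, recently obtained explicit sampling bounds for $W^{1,2}$ functions in terms of the local densities of a measure, using partitions and Wirtinger's inequality. Our contribution is the observation that averaging over translates reduces both inequalities of \cite{JM} to an upper estimate for a single block.

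After fixing notation, we prove Theorem \ref{th:main} in Section 2.1. In Section 2.2 we recover the extension of Strichartz's inequality given in \cite[Proposition 2.1]{JM}. Section 3 treats the general sampling sets of \cite[Theorem 3.2]{JM}.

\subsection{Preliminaries on Besov spaces}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $\tau_hf=f(\cdot+h)$ and $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$. The Hausdorff measure $\HH^k$ is normalized to agree with Lebesgue measure on $k$-planes, and $\HH^0$ is the counting measure.

Let $\rho\ge0$ be smooth and supported in $\{1/2<|\xi|<2\}$, with $\sum_{j\in\Z}\rho(2^{-j}\xi)=1$ for $\xi\ne0$. Define a Schwartz function $\ffi$ by $\hat\ffi=1-\sum_{j\ge1}\rho(2^{-j}\cdot)$, and set
\[
S_jf=2^{jd}\ffi(2^j\cdot)*f,\qquad \Delta_jf=S_jf-S_{j-1}f.
\]
Thus $\Delta_j$ is the Fourier multiplier $\rho(2^{-j}\cdot)$, and both $S_jf$ and $\Delta_jf$ have spectrum in $\{|\xi|\le2^{j+1}\}$. For $s>0$, the space $B^s_{p,1}(\R^d)$ consists of those $f\in L^p$ for which
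\[
\|f\|_{\dot B^s_{p,1}}=\sum_{j\in\Z}2^{js}\|\Delta_jf\|_p
\]
is finite. This is the second of the two equivalent definitions in \cite{JM}; see also \cite{Tr}. Passing to an equivalent norm, for instance by normalizing the Fourier transform differently, only changes $\delta$.

Since we integrate over null sets, we fix the Borel representative
\begin{equation}\label{eq:rep}
f(x)=\lim_{j\to+\infty}S_jf(x),
\end{equation}
with $f(x)=0$ where the limit does not exist. It takes the Lebesgue value at every Lebesgue point, so it is the continuous representative whenever there is one. Its restriction to $G$ is the usual trace, see the remark at the end of Section 2.1.

\section{Sampling and uncertainty in any dimension}

\subsection{Localization inequalities}
Let $1\le p<\infty$, $0<m\le d$ and $s=m/p$. Put $Q_r=[-r,r]^d$ and $\chi_r=|Q_r|^{-1}\mathbf 1_{Q_r}$. We consider a positive Borel measure $\mu$ on $\R^d$ whose local densities satisfy, for some $A,b>0$,
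\begin{equation}\label{eq:dens}
w_r(x):=\frac{\mu(x+Q_r)}{|Q_r|}\le A\left(1+\frac br\right)^m,\qquad x\in\R^d,\ r>0.
\end{equation}
Constants $C$ depend only on $d,m,p,A$. By Fubini's theorem, for every Borel function $g\ge0$,
\begin{equation}\label{eq:fub}
\frac1{|Q_r|}\int_{Q_r}\int\tau_hg\dd\mu\dd h=\int\chi_r*g\dd\mu=\int g\,w_r\dd x.
\end{equation}

\begin{lemma}\label{le:band}
Let $u\in L^p$ have spectrum in $\{|\xi|\le2/r\}$, let $t=b/r$ and $h\in Q_b$. Then
\[
\|u\|_{L^p(\mu)}\le C(1+t)^s\|u\|_p\qquad\text{and}\qquad\|\tau_hu-u\|_p\le C\min(1,t)\|u\|_p.
\]
\end{lemma}

\begin{proof}
The function $\hat\chi_1(\xi)=\prod_i(\sin\xi_i)/\xi_i$ has no zeros in $\{|\xi|<\pi\}$, so we can fix a Schwartz function $K$ with $\hat K\hat\chi_1=1$ on $\{|\xi|\le3\}$. For $v=r^{-d}K(\cdot/r)*u$ we have
\[
u=\chi_r*v,\qquad\|v\|_p\le\|K\|_1\|u\|_p.
\]
Jensen's inequality gives $|u|^p\le\chi_r*|v|^p$ everywhere. By \eqref{eq:fub} and \eqref{eq:dens} we get $\int|u|^p\dd\mu\le A(1+t)^m\|v\|_p^p$, which is the first estimate. The second follows from Young's inequality, since $\tau_hu-u=(\tau_h\chi_r-\chi_r)*v$ and $\|\tau_h\chi_r-\chi_r\|_1\le\min(2,d\cdot t)$.
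\end{proof}

\begin{proposition}\label{pr:main}
Assume \eqref{eq:dens}. Let $f\in B^s_{p,1}(\R^d)$ and $N>0$ satisfy $\|f\|_{\dot B^s_{p,1}}\le N\|f\|_p$ and $\theta:=bN^{1/s}\le1$. Then, with $\sigma=\min(1,s)$,
\begin{equation}\label{eq:main}
\left|\,\|f\|_{L^p(\mu)}-\left(\int|f|^pw_b\dd x\right)^{1/p}\right|\le C\theta^\sigma\|f\|_p.
\end{equation}
\end{proposition}

\begin{proof}
Take $J\in\Z$ with $2^J\le N^{1/s}<2^{J+1}$. Let $u_0=S_Jf$, and $u_k=\Delta_{J+k}f$ for $k\ge1$. Then
\begin{equation}\label{eq:sum}
\sum_{k\ge0}2^{ks}\|u_k\|_p\le\|\ffi\|_1\|f\|_p+2^{-Js}\|f\|_{\dot B^s_{p,1}}\le C\|f\|_p.
\end{equation}
Fix $h\in Q_b$. The lemma applies to $u_k$, $\tau_hu_k$ and their difference, with $t=2^{J+k}b\le2^k\theta$. In particular $\|\tau_hu_k\|_{L^p(\mu)}\le C2^{ks}\|u_k\|_p$. So $\sum_k\tau_hu_k$ converges $\mu$-almost everywhere and in $L^p(\mu)$, and its sum is $\tau_hf$ by \eqref{eq:rep}. This holds for $h=0$ as well.

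Using the two estimates of the lemma in turn, we obtain
\[
\|\tau_hu_k-u_k\|_{L^p(\mu)}\le C(1+t)^s\min(1,t)\|u_k\|_p\le C(t^\sigma+t^s)\|u_k\|_p.
\]
Both $t^\sigma$ and $t^s$ are at most $\theta^\sigma2^{ks}$, because $\theta\le1$ and $\sigma\le s$. Summing over $k$ by means of \eqref{eq:sum} gives
\[
\bigl|\,\|\tau_hf\|_{L^p(\mu)}-\|f\|_{L^p(\mu)}\bigr|\le\|\tau_hf-f\|_{L^p(\mu)}\le C\theta^\sigma\|f\|_p.
\]
Thus all values of the function $h\mapsto\|\tau_hf\|_{L^p(\mu)}$ on $Q_b$ lie within $C\theta^\sigma\|f\|_p$ of $\|f\|_{L^p(\mu)}$, and so does its $L^p$ mean over $Q_b$. By \eqref{eq:fub}, that mean equals $\left(\int|f|^pw_b\dd x\right)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\mu=(2b)^m\HH^{d-m}|_G$. For $x=(x',x'')\in\R^{d-m}\times\R^m$,
\[
w_r(x)=(b/r)^m\,\#\bigl(E\cap(x''+[-r,r]^m)\bigr).
\]
The hypothesis on $E$ says exactly that $1\le w_b\le D$. A cube of side $2r$ in $\R^m$ is covered by at most $(1+r/b)^m$ cubes of side $2b$, so \eqref{eq:dens} holds with $A=D$. Since $\theta<\delta^{1/s}$, the theorem follows from \eqref{eq:main} once $\delta\le1$ and $C\delta^{\sigma/s}\le\eps$.
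\end{proof}

\begin{remark}
For any $f\in B^s_{p,1}$, the first estimate of the lemma shows that $S_0f+\sum_{j\ge1}\Delta_jf$ converges absolutely in $L^p(\mu)$, with norm at most $C(1+b)^s(\|f\|_p+\|f\|_{\dot B^s_{p,1}})$. Hence \eqref{eq:rep} defines a bounded linear map $B^s_{p,1}\to L^p(\mu)$. It agrees with restriction on the dense subspace of Schwartz functions, so it is the usual trace operator.
\end{remark}

\subsection{A corollary in dimension one}
When $d=m=1$ we have $\theta^\sigma=Nb^{1/p}$, so the error in \eqref{eq:main} is linear in the Besov norm. This yields \cite[Proposition 2.1]{JM} with the same dependence on $\eps$.

\begin{corollary}
For $1\le p<\infty$ there is $c=c(p)>0$ such that the following holds for every $f\in B^{1/p}_{p,1}(\R)$ and every increasing sequence $\{a_n\}_{n\in\Z}$ that divides $\R$ into intervals of length at most $b$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
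\item If $0<\eps\le1$ and $b\sum_n|f(a_n)|^p\le(1-\eps)^p\|f\|_p^p$, then
\[
\|f\|_{\dot B^{1/p}_{p,1}}\ge c\eps b^{-1/p}\|f\|_p.
\]
\item If $a_{n+1}-a_n\ge b/2$ for all $n$ and $b^{1/p}\|f\|_{\dot B^{1/p}_{p,1}}\le c\|f\|_p$, then
\[
\tfrac12\|f\|_p\le\Bigl(b\sum_n|f(a_n)|^p\Bigr)^{1/p}\le\tfrac52\|f\|_p.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Assume $f\ne0$ and let $N=\|f\|_{\dot B^{1/p}_{p,1}}/\|f\|_p>0$. We take $c\le1$, so in both parts we may suppose that $Nb^{1/p}\le1$. The intervals $a_n+[-b/2,b/2]$ form a locally finite cover of $\R$. In case (i) we pass to a minimal subcover, in which no three intervals have a common point. In case (ii) we keep all the intervals; then every point lies in at most three of them, and almost every point in at most two.

Let $E$ be the set of remaining centers and $\mu=b\HH^0|_E$. As in the proof of Theorem \ref{th:main}, condition \eqref{eq:dens} holds with $A=3$ and $b/2$ in place of $b$. Moreover $1\le w_{b/2}\le2$ almost everywhere. Therefore \eqref{eq:main} gives
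\[
(1-CNb^{1/p})\|f\|_p\le\Bigl(b\sum_{e\in E}|f(e)|^p\Bigr)^{1/p}\le(2+CNb^{1/p})\|f\|_p,
\]
and both statements follow with $c=\min(1,1/(2C))$.
\end{proof}

\section{Concentration inequality for irregular sampling sets}

In \cite[Section 3.1]{JM} the set $G$ is a finite or countable union of $(d-m)$-dimensional $\mathcal C^1$ manifolds, where $1\le m\le d$. Through each $a\in G$ passes an $m$-dimensional manifold $H_a$, which carries a measure $\nu_a$. (That $a\in H_a$ is implicit there, in the use of the bound $|x-a|\le b$ on $H_a$.) We need only the following part of the assumptions made in that paper:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $\operatorname{diam}H_a\le b$ and $\nu_a(H_a)\le C_0b^m$ for all $a\in G$;
\item $|F|\le C_0\int_G\nu_a(F\cap H_a)\dd\HH^{d-m}(a)$ for every cube $F\subset\R^d$;
\item $\HH^{d-m}(G\cap B(x,R))\le C_0R^{d-m}\max(1,R/b)^m$ for all $x\in\R^d$ and $R>0$.
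\end{enumerate}
The next statement therefore contains \cite[Theorem 3.2]{JM}.

\begin{theorem}
Let $1\le p\le\infty$ and let $G$ satisfy {\rm(i)--(iii)}. For some positive $\delta,C_1,C_2$, determined by $d,m,p,C_0$, we have
\[
C_1\|f\|_p\le b^{m/p}\|f\|_{L^p(G,\HH^{d-m})}\le C_2\|f\|_p
\]
whenever $f\in L^p(\R^d)$, $\|f\|_{\dot B^{m/p}_{p,1}}\le N\|f\|_p$ and $Nb^{m/p}<\delta$.
\end{theorem}

\begin{proof}
Let $\mu=b^m\HH^{d-m}|_G$. Condition (iii) with $R=2\sqrt d\,r$ gives \eqref{eq:dens} with $A=C_0d^{d/2}$, and \eqref{eq:dens} remains true when $b$ is replaced by $2b$. If $H_a$ meets $F=x+Q_b$, then $a\in x+Q_{2b}$. So (i) and (ii) give $(2b)^d\le C_0^2\mu(x+Q_{2b})$. Hence
\[
2^{-d}C_0^{-2}\le w_{2b}\le2^mA.
\]
For $p<\infty$ we apply Proposition \ref{pr:main} with $2b$ in place of $b$, taking $\delta$ so small that $\theta\le1$ and $C\theta^\sigma\le\frac12(2^{-d}C_0^{-2})^{1/p}$.

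For $p=\infty$ the hypothesis is $\sum_{j\in\Z}\|\Delta_jf\|_\infty\le N\|f\|_\infty$ with $N<\delta$, and it forces $f$ to be nearly constant. Indeed, $f=S_Jf+\sum_{j>J}\Delta_jf$ for every $J$, so
\[
|f(x)-f(a)|\le\bigl(2^J|x-a|\,\|\nabla\ffi\|_1+2\delta\bigr)\|f\|_\infty,\qquad x,a\in\R^d.
\]
Letting $J\to-\infty$ and taking $\delta=1/4$, we get $\frac12\|f\|_\infty\le|f(a)|\le\|f\|_\infty$ for every $a$. It remains to note that $\HH^{d-m}(G)>0$ by (ii).
\end{proof}

\begin{remark}
The manifolds $H_a$ served only to bound $w_{2b}$ from below. By Proposition \ref{pr:main}, the sampling inequalities hold for $p<\infty$ and any measure that satisfies \eqref{eq:dens} and $\inf w_b>0$, and $m$ need not be an integer.

This covers, for instance, concentric spheres with radii $0<r_0\le b$ and $b/2\le r_{n+1}-r_n\le b$, which are handled in \cite{JM} by an additional cut-off argument. A ball of radius $R$ meets at most $1+4R/b$ of these spheres, each in a set of area at most $CR^{d-1}$, and every ball of radius $3b$ contains a spherical cap of area at least $cb^{d-1}$. So the proposition applies with $m=1$ and $3b$ in place of $b$.
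\end{remark}

\end{document}
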